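# Approximate Positive Factorization by Gaussian Elimination

Claude

*Autonomous unpublished manuscript*

AMS subject classification: 46L05.

## 1. Introduction

Which elements of an operator algebra are products of positive elements? For complex matrices the only requirement is a nonnegative determinant (C.S. Ballantine [1]). P.Y. Wu [17] answered the question for operators on a separable infinite-dimensional Hilbert space, and N.C. Phillips [10] treated invertible matrix-valued functions. The approximate version of the problem goes back to M. Khalkhali, C. Laurie, B. Mathes, and H. Radjavi [6]. A unital C\*-algebra in which products of positive elements are dense is said to have the approximate positive factorization property. T. Quinn [11] proved that, for a unital AF algebra, the only obstruction to this property is a nonzero finite-dimensional quotient.

G.J. Murphy and N.C. Phillips [9] studied the property systematically. Their main theorem, Theorem 4.9 of [9], concerns infinite-dimensional simple unital direct limits with slow dimension growth. It says that such an algebra has the property exactly when it has real rank zero and trivial $K_1$-group. To prove sufficiency, they enlarge the spectrum of a unitary and apply H. Lin's finite spectrum theorem [7]. They then replace the spectral projections by trivial ones of large rank, through an induction based on comparison of vector bundles, and finish with Ballantine's theorem. For necessity they use the de la Harpe–Skandalis determinant [4] and K.R. Goodearl's Riesz decomposition theorem [5].

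L. Robert [14] later characterized the property for all unital C\*-algebras, which gives a second route to the theorem. His argument rests on his description of closed normal subgroups of the invertible group [13], on K. Thomsen's computation of the connected unitary group modulo its closed commutator subgroup [16], and on the identification of its fundamental group with $K_0$ in stable rank one. To apply it in real rank zero, one also needs the density of the image of $K_0$ in the affine functions on the trace space.

Here we prove the Murphy–Phillips theorem, in both directions, with none of the tools just listed. Gaussian elimination and the ordinary determinant take their place. We quote only the structural facts which translate the hypotheses on real rank and $K_1$: two theorems of B. Blackadar, M. Dădărlat, and M. Rørdam [2] and one of M.A. Rieffel [12]. These say nothing about products of positive elements, and all three are also used in [9].

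Two observations account for most of the saving. First, limits of products of positive elements can be multiplied together, so in real rank zero it is enough to approximate $\exp(i\theta p)$ for one projection $p$ at a time. Second, if $p$ is an $n\times n$ matrix function, a rotation of the *whole matrix* through an angle of at most $\pi/n$ makes the determinant of $\exp(i\theta p)$ equal to $1$. In [9] such a rotation is made inside each spectral projection, which is why those projections must first be made large and trivial. For us the rank of $p$ and the bundle it defines are irrelevant.

We prove two lemmas on products of positive elements in §2 and apply them to direct limits in §3. The theorem is deduced in §4, which ends with two further applications of the lemmas.

## 2. Products of positive elements

All C\*-algebras below are unital.

**2.1. *Notation.*** We write $\operatorname{Inv}(A)$ for the group of invertible elements of $A$, and $\operatorname{Inv}_0(A)$ for the component containing $1$. The set of finite products of positive elements is $P(A)$, and the set of finite products of positive *invertible* elements is $N(A)$. Thus $A$ has the approximate positive factorization property when the closure $P(A)^-$ is all of $A$.

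The set $P(A)^-$ is closed under multiplication. It is also the closure of $N(A)$, since a positive element $a$ is the limit of $a+\varepsilon 1$ as $\varepsilon\downarrow 0$. The set $N(A)$ is a subgroup of $\operatorname{Inv}_0(A)$. As noted in [9] and [14], it is normal in $\operatorname{Inv}(A)$; one way to see this is the identity
$$sas^{-1}=(sas^*)(ss^*)^{-1}.$$
Finally, because $\operatorname{Inv}_0(A)$ is a connected topological group, each of its elements is a finite product of elements from any prescribed neighborhood of $1$.

Recall that $A$ has real rank zero if and only if every selfadjoint element is a limit of selfadjoint elements with finite spectrum [3].

**2.2. Lemma.** *Let $A$ have real rank zero, and suppose that $\exp(i\theta p)\in P(A)^-$ for all projections $p\in A$ and all $\theta\in\mathbf R$. Then $\operatorname{Inv}_0(A)\subseteq P(A)^-$.*

***Proof.*** If $h=\sum_k\theta_kp_k$, with real $\theta_k$ and mutually orthogonal projections $p_k$, then
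$$\exp(ih)=\prod_k\exp(i\theta_kp_k)\in P(A)^-.$$
Taking limits, $\exp(ih)\in P(A)^-$ for every selfadjoint $h$. If $x$ is close enough to $1$, the unitary $x|x|^{-1}$ is close to $1$ and so has the form $\exp(ih)$. Hence $x=\exp(ih)|x|\in P(A)^-$. Every element of $\operatorname{Inv}_0(A)$ is a product of such elements $x$. $\square$

The next criterion is known: see [1] for matrices and [10] for matrix functions. Those papers also count the factors, and without that task a short proof is available. The elimination step is the classical one used for $K_1$ of a commutative Banach algebra ([8], §7). We write $e_{kl}$ for the standard matrix units of $M_n$.

**2.3. Lemma.** *Let $Y$ be a compact Hausdorff space, let $B=C(Y,M_n)$, and let $x\in\operatorname{Inv}_0(B)$. Then $x\in N(B)$ if and only if $\det x(y)>0$ for all $y\in Y$.*

***Proof.*** The condition is clearly necessary. For the converse, write $\equiv$ for equality in the quotient group $\operatorname{Inv}(B)/N(B)$. We claim that
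$$x\equiv\operatorname{diag}(\det x,1,\dots,1) \tag{1}$$
for every $x\in\operatorname{Inv}_0(B)$. This suffices, since the right side is positive and invertible when $\det x>0$.

Consider an elementary matrix $E=E_{kl}(f)=1+fe_{kl}$, where $k\ne l$ and $f\in C(Y)$. The positive invertible element $a=1+e_{kk}$ satisfies
$$aEa^{-1}=1+2fe_{kl}=E^2.$$
Since $a\equiv1$, we get $E\equiv E^2$, that is, $E\equiv 1$. So adding a $C(Y)$-multiple of one row or column to another changes neither the class of an invertible matrix nor its determinant.

For $k\neq1$, conjugation by $E_{1k}(1)E_{k1}(-1)E_{1k}(1)\equiv1$ interchanges the first and $k$th entries of a diagonal matrix. Hence (1) holds for invertible diagonal matrices with at most one diagonal entry different from $1$. Both sides of (1) are multiplicative in $x$, so it holds for all invertible diagonal matrices.

Now let $\|x-1\|<1$. Each upper left square submatrix of $x$ is at distance less than $1$ from the identity, so the leading principal minors of $x$ are invertible in $C(Y)$. The pivots in Gaussian elimination are the ratios of consecutive leading principal minors. Elimination can therefore be carried out over $C(Y)$, and it reduces $x$ to a diagonal matrix by the row and column operations above. Thus (1) holds for $x$. By multiplicativity, it holds on all of $\operatorname{Inv}_0(B)$. $\square$

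## 3. Direct limits

This section requires neither simplicity nor any condition on dimension.

**3.1. *Notation.*** A *block* is a finite direct sum $B=\bigoplus_t C(Y_t,M_{n_t})$, where the $Y_t$ are nonempty compact Hausdorff spaces, not necessarily connected. We put $m(B)=\min_t n_t$. We view elements of $B$ as matrix functions on the disjoint union $Y$ of the $Y_t$, and identify $C(Y)$ with the center of $B$. The determinant and the unnormalized trace $\operatorname{Tr}$ are taken pointwise, so they have values in $C(Y)$ and satisfy $\det\exp(b)=\exp\operatorname{Tr}(b)$. Lemma 2.3 applies to a block one summand at a time.

Throughout this section, $A$ is the direct limit of a sequence of blocks with unital connecting maps. A nonzero quotient of a block is again a block, since it is obtained by restricting to a closed subset of $Y$. Passing to the images in $A$, we may therefore write
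$$A=\Big(\bigcup_j B_j\Big)^-,\qquad 1\in B_1\subseteq B_2\subseteq\cdots,$$
with each $B_j$ a block. We first record a standard fact.

**3.2. Lemma.** *If $A$ has no nonzero finite-dimensional representation, then $m(B_j)\to\infty$.*

***Proof.*** Otherwise, after passing to a subsequence, $m(B_j)$ has a constant value $d$. Point evaluations give unital \*-homomorphisms $\pi_j:B_j\to M_d$. For $b\in\bigcup_jB_j$, the matrices $\pi_j(b)$ are defined for large $j$ and have norm at most $\|b\|$. Their limits along a fixed free ultrafilter define a contractive unital \*-homomorphism $\bigcup_jB_j\to M_d$. It extends to $A$, a contradiction. $\square$

**3.3. Proposition.** *If $A$ has no nonzero finite-dimensional representation, then $\exp(i\theta p)\in P(A)^-$ for every projection $p\in A$ and every $\theta\in\mathbf R$.*

***Proof.*** First let $q$ be a projection in a block $B$. The matrix size $n=\operatorname{Tr}(1)$ and the rank $\operatorname{Tr}(q)$ are locally constant functions on $Y$. Choose a locally constant function $r:Y\to[-\pi,\pi]$ such that $r+\theta\operatorname{Tr}(q)$ takes values in $2\pi\mathbf Z$, and set
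$$v=\exp(ir/n)\exp(i\theta q)\in\operatorname{Inv}_0(B).$$
Then $\det v=\exp\big(ir+i\theta\operatorname{Tr}(q)\big)=1$, so $v\in N(B)$ by Lemma 2.3. Moreover,
$$\|v-\exp(i\theta q)\|=\|\exp(ir/n)-1\|\le \pi/m(B). \tag{2}$$

Now choose selfadjoint $b_j\in B_j$ with $b_j\to p$. For large $j$ the spectrum of $b_j$ lies near $\{0,1\}$, and functional calculus gives projections $q_j\in B_j$ with $q_j\to p$. By (2),
$$\operatorname{dist}\big(\exp(i\theta p),P(A)\big)\le\|\exp(i\theta p)-\exp(i\theta q_j)\|+\pi/m(B_j).$$
The right side tends to $0$ by Lemma 3.2. $\square$

The argument for the opposite direction is modelled on Lemma 2.8 of [9]. We use the ordinary determinant in place of the de la Harpe–Skandalis determinant. This produces projections in $A$ itself, rather than classes in $K_0(A)$, so Riesz decomposition is not needed.

**3.4. Proposition.** *If $A$ has the approximate positive factorization property, then two tracial states which agree on all projections of $A$ are equal.*

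***Proof.*** Let $\tau$ be the difference of the two states. By density, it is enough to show that $\tau(h)=0$ for each selfadjoint $h\in\bigcup_jB_j$. Let $\varepsilon>0$.

Every positive element of $A$ is a limit of elements $b^*b+\delta1$ with $b\in\bigcup_jB_j$ and $\delta>0$. Therefore $\bigcup_jN(B_j)$ is dense in $P(A)^-=A$. Choose a block $B=B_j$ containing $h$, and $z\in N(B)$ so close to $\exp(ih)$ that the logarithmic series defines an element
$$c=\log\big(\exp(-ih)z\big)\in B$$
with $\|c\|<\varepsilon$. Then $z=\exp(ih)\exp(c)$, and so
$$\exp\operatorname{Tr}(ih+c)=\det z>0.$$
Put $g=h+(c-c^*)/(2i)$. The function $\operatorname{Tr}(g)$ is the imaginary part of $\operatorname{Tr}(ih+c)$, so it takes values in $2\pi\mathbf Z$. Being continuous on a compact space, it takes finitely many values, each on a clopen set.

Let $e\in B$ be the projection equal to $e_{11}$ in every summand. Then $\operatorname{Tr}(g)e$ is a linear combination of projections, so $\tau(\operatorname{Tr}(g)e)=0$. In each summand we have
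$$g=\sum_k(ge_{k1})e_{1k}\qquad\text{and}\qquad \operatorname{Tr}(g)e_{11}=\sum_ke_{1k}(ge_{k1}).$$
Since $\tau$ is tracial, it follows that $\tau(g)=\tau(\operatorname{Tr}(g)e)=0$. Thus
$$|\tau(h)|=|\tau(h-g)|\le2\|c\|<2\varepsilon.$$
Letting $\varepsilon\to0$ gives $\tau(h)=0$. $\square$

## 4. The characterization and some examples

A *unital direct limit with slow dimension growth* is the limit of a sequence of blocks $A_j=\bigoplus_tC(X_{jt},M_{n(j,t)})$, with unital connecting maps, in which the spaces $X_{jt}$ are connected and finite-dimensional and
$$\lim_{j\to\infty}\ \max_t\ \frac{\dim X_{jt}}{n(j,t)}=0.$$

The following are the three results we quote. Parts (1) and (2) come from Theorems 1 and 2 of [2], and part (3) from Theorem 2.10 of [12].

**4.1. Theorem.** *Let $A$ be a simple, infinite-dimensional, unital direct limit with slow dimension growth, and let $D$ be any unital C\*-algebra.*

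(1) *$\operatorname{Inv}(A)$ is dense in $A$.*

(2) *If the projections of $A$ separate its tracial states, then $A$ has real rank zero.*

(3) *If $\operatorname{Inv}(D)$ is dense in $D$, then the natural map $\operatorname{Inv}(D)/\operatorname{Inv}_0(D)\to K_1(D)$ is an isomorphism.*

We can now prove the theorem of Murphy and Phillips.

**4.2. Theorem.** *For a simple, infinite-dimensional, unital direct limit $A$ with slow dimension growth, the following are equivalent:*

(1) *$A$ has the approximate positive factorization property.*

(2) *$A$ has real rank zero and $K_1(A)=0$.*

***Proof.*** By Theorem 4.1(1) and (3), $K_1(A)=0$ if and only if $\operatorname{Inv}_0(A)=\operatorname{Inv}(A)$. Now $\operatorname{Inv}_0(A)$ is relatively closed in $\operatorname{Inv}(A)$, which is dense in $A$. Hence $K_1(A)=0$ if and only if $\operatorname{Inv}_0(A)$ is dense in $A$.

Assume (1). Then $\operatorname{Inv}_0(A)$ contains the dense set $N(A)$, so $K_1(A)=0$. Proposition 3.4 and Theorem 4.1(2) give real rank zero.

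Assume (2). Being simple and infinite-dimensional, $A$ has no nonzero finite-dimensional representation. Proposition 3.3 and Lemma 2.2 show that $P(A)^-$ contains $\operatorname{Inv}_0(A)$, which is dense because $K_1(A)=0$. $\square$

**4.3. *Remark.*** Slow dimension growth enters only through Theorem 4.1. Without it, and whatever the real rank, Proposition 3.3 with $p=1$ puts every scalar of modulus one in $P(A)^-$. This contains Theorem 4.10 of [9].

The earlier proofs each give something beyond Theorem 4.2 which ours does not. Murphy and Phillips remark that their construction needs only eleven positive factors, whereas we obtain no bound on the number. Robert's characterization [14] also covers algebras which are not direct limits of blocks. For the related problem of products of commutators in direct limits, see [15].

**4.4. *Example.*** A unital AF algebra $A$ has real rank zero, and $\operatorname{Inv}_0(A)$ is dense in it. If it has no nonzero finite-dimensional quotient, Proposition 3.3 and Lemma 2.2 give $P(A)^-=A$. Conversely, the property passes to quotients, and the determinant shows that no $M_n$ has it. This recovers Quinn's theorem [11] for unital algebras.

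**4.5. *Example.*** Let $A$ be a type II$_1$ factor, let $p\in A$ be a nonzero projection, and let $\zeta$ be an $n$th root of unity. The corner $pAp$ contains a copy of $M_n$ with unit $p$. Applying Lemma 2.3 in $M_n+\mathbf C(1-p)$ gives $\zeta p+(1-p)\in N(A)$. Roots of unity are dense in the circle and $A$ has real rank zero, so Lemma 2.2 applies. Every element of a finite von Neumann algebra is a unitary times a positive element, and every unitary in it is an exponential. Hence $P(A)^-=A$, as first shown in Theorem 4.4 of [9].
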